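\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem,algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\tD}{\tilde{D}}
\newcommand{\us}{u^\star}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Near-Linear GP Solvers for PDEs of Arbitrary Type]{Near-Linear Gaussian Process Solvers for Nonlinear PDEs of Arbitrary Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

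\begin{abstract}
Gaussian process (GP) and kernel methods reduce a nonlinear PDE to a sequence of dense linear systems. Chen, Owhadi and Sch\"afer observed numerically that the whole method can run in near-linear time. Their analysis needs a value measurement at every point, which these systems lack, and it assumes that the outer iteration converges.

We prove near-linear complexity for the whole method, with no hypothesis on the type of the equation. Let $\alpha$ be the Sobolev order of a Mat\'ern kernel minus the order of the equation, and consider $N$ measurements at spacing $h$ in dimension $d$. For $\alpha<d$ we construct an $O(N)$ preconditioner with bounded condition number. In the plane, for every $\alpha$, we factorize the inverse kernel matrix in space $\tilde O(N)$ and time $\tilde O(N+N^{\omega\alpha/(2\alpha+2)})$, where $\omega$ is the matrix multiplication exponent. The time is near-linear for $\alpha<8$, and for integer $\alpha$ its exponent cannot be lowered without a faster algorithm for triangle detection. The factorization rests on a screening theorem that needs no ellipticity and is sharp for the transport equation. Finally, near a linearly stable solution, a Gauss--Newton iteration reaches the error $O(h^\alpha)$ in $O(\log\log N)$ steps and then contracts by a power of $h$ per step. The results apply to elliptic, parabolic and quasilinear hyperbolic problems alike.
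\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gaussian processes (GPs) give one recipe for solving very different partial differential equations: put a prior on the unknown function, impose the equation at scattered points, and compute the most probable function \cite{CHOS}. The recipe needs no mesh and no knowledge of the type of the equation. Its price is linear algebra with dense, ill-conditioned matrices.

This paper asks whether that generality is compatible with near-linear cost. We show that it is, in an explicit range of kernel smoothness, and we identify a computational obstruction for smoother kernels.

\subsection{The context}
The GP method is usually run with Gauss--Newton iterations. Each step solves a system
\begin{equation}\label{eq:system}
\Theta\lambda=y,\qquad \Theta=K(\phi,\phi)+\Sigma\in\R^{N\times N}.
\end{equation}
Here the functionals $\phi$ evaluate the linearized equation and the boundary conditions at the collocation points, $K$ is the covariance kernel, and $\Sigma\succeq0$ is an optional nugget.

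Chen, Owhadi and Sch\"afer \cite{COS} proved that $K(\phi,\phi)^{-1}$ has a near-sparse Cholesky factor when $\phi$ contains a Dirac measurement at every point and $K$ is the Green function of an elliptic operator. The matrix in \eqref{eq:system}, which they call the reduced kernel matrix, has no interior Dirac measurements. For it they observed a loss of screening and used the sparse factor as a heuristic preconditioner. Their near-linear solver for general nonlinear PDEs therefore depends on two empirical facts: that few preconditioned iterations solve \eqref{eq:system}, and that few Gauss--Newton steps suffice.

For a general equation, the first fact cannot be reduced to elliptic regularity. A field conditioned on a transport equation carries oscillations along characteristics over long distances, so distant regions remain strongly coupled. The second fact is delicate for a related reason. The linearization of a hyperbolic equation loses derivatives, and the usual analysis of Newton's method does not apply.

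\subsection{Contributions and organization}
Let $K$ be a Mat\'ern kernel of Sobolev order $s$, let the equation have order $m$, and put $\alpha=s-m$. Let $h$ be the spacing of the points, so that $N\asymp h^{-d}$.

Our main result, Theorem \ref{thm:gn}, concerns any smooth nonlinear system whose linearization at a solution in $H^s$ satisfies an a priori estimate. The estimate may lose derivatives, subject to an explicit inequality for $s$. From a starting neighborhood that is independent of $h$, we compute the GP solution to accuracy $\epsilon$ in
\[
N\operatorname{polylog}(N/\epsilon)
\]
operations, and this solution has error $O(h^\alpha)$. This holds in every dimension for $\alpha<d$, with a nugget of the size of the discretization error. In the plane it holds for $\alpha<8$, with or without the nugget.

The linear theory behind this result allows coefficients that vary arbitrarily from point to point. It has four parts.
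\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \emph{Screening without ellipticity} (Theorem \ref{thm:screen}). Up to logarithms, the influence of distant data on a cube of side $\rho$ has numerical rank at most $(\rho/h)^\theta$, where
\begin{equation}\label{eq:theta}
\theta=\max\Big\{\frac{(d-1)\alpha}{\alpha+1},\,d-2\Big\}.
\end{equation}
\item \emph{Sparse factorization} (Theorem \ref{thm:fact}). The inverse and the log-determinant of $\Theta$ can be computed in space $\tilde O(N+N^{2\theta/d})$ and time $\tilde O(N+N^{\omega\theta/d})$. In the plane the space is near-linear for every $\alpha$.
\item \emph{An optimal preconditioner} (Theorem \ref{thm:prec}). For $\alpha<d$ there is a preconditioner of cost $O(N)$ with bounded condition number.
\item \emph{Sharpness} (Theorem \ref{thm:sharp}). The exponent $\theta$ is attained for $d\le4$. In the plane, for integer $s$, lowering the time exponent for the log-determinant would detect triangles in graphs faster than matrix multiplication does.
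\end{enumerate}

The mechanism is that collocation enforces an equation only approximately. At frequency $k$, the equation outweighs the prior by a factor of at most $(hk)^{-\alpha}$. So no equation can carry a wave of frequency $k$ much farther than $(hk)^{-\alpha}$ wavelengths. The modes that travel far are the coarse ones, and those are few and cheap to handle.

All costs count exact arithmetic operations. We have not optimized the powers of the logarithm, and we report no numerical experiments. We do not know whether the thresholds on $\alpha$ are optimal for a single linear solve.

Section \ref{sec:gp} fixes the framework, and Section \ref{sec:alg} describes the two linear solvers. Section \ref{sec:theory} states their guarantees. Section \ref{sec:gn} treats the nonlinear iteration, Section \ref{sec:ex} gives examples, and Section \ref{sec:concl} concludes. The proofs are in the appendices.

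\subsection{Related work}
\subsubsection{Kernel methods for nonlinear PDEs}
The method and its Gauss--Newton implementation come from \cite{CHOS}. Error rates for its exact minimizers are proved in \cite{Batlle}, and convergence without uniqueness in \cite{BEH}. These results concern the minimizer rather than the cost of finding it. Our decreasing nugget is the iteratively regularized Gauss--Newton method of Bakushinskii \cite{Bak}. Nash iteration was combined with kernel collocation in \cite{FGJ}. Regularized least squares under weak stability estimates is studied in \cite{DMS}.

\subsubsection{Fast solvers for kernel matrices}
The sparse Cholesky methods of \cite{SSO,SKO,COS} have rigorous guarantees when Dirac measurements are present throughout the domain. In that setting their bounds are better than ours. Recent work treats elliptic collocation by samplet compression \cite{ABKM}. We know of no earlier near-linear bound for \eqref{eq:system} with arbitrary differential operators.

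Our algorithms are assembled from known ideas. We expand the kernel in Gaussians \cite{BM} and use a multiresolution latent model, as in \cite{Nychka}. The elimination scheme is the hierarchical interpolative factorization of Ho and Ying \cite{HY}, with block scaling as in \cite{spaND}; the complexity estimates in those papers assume rank bounds. Our preconditioner combines multilevel norm equivalences \cite{BPX,Oswald} with recursive Chebyshev iteration \cite{AV,ST}. Chains of increasingly regularized preconditioners appear in \cite{DS,GD} for dense matrices. What is new here is the analysis that makes these schemes work without ellipticity, and the exponents that result. Triangle detection was reduced to general determinants in \cite{Musco}. Our reduction has to realize the graph through a fixed kernel in the plane.

\subsubsection{Screening and low rank}
Proofs of screening \cite{SSO,COS} and of low rank for inverse matrices \cite{BH} iterate a Caccioppoli inequality that comes from ellipticity. For oscillatory problems, ranks are known to grow polynomially \cite{EZ}. We use a weak Caccioppoli inequality, which comes from the prior alone, across many thin layers. We combine the layers by a determinant argument, a form of Horn's product inequality \cite{Horn}.

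\section{Solving nonlinear PDEs via GPs}\label{sec:gp}

\subsection{The GP framework}
Let $d\ge2$ and let $\Omega\subset[0,1]^d$ be a Lipschitz domain. For evolution equations, one coordinate is time. The unknown $u$ takes values in $\R^p$, and $\cJ u(x)=(\partial^\gamma u(x))_{|\gamma|\le m}$ is its jet. The index $\gamma$ also records the component of $u$. We consider
\begin{equation}\label{eq:pde}
F(x,\cJ u(x))=f(x)\ \text{ in }\Omega,\qquad \cB_iu=g_i\ \text{ on }\Gamma_i\subset\partial\Omega,
\end{equation}
with finitely many linear boundary operators $\cB_i$.

The components of $u$ have independent Mat\'ern priors with spectral density $(1+|\xi|^2)^{-s}$. Here $s=\nu+d/2$ is any real number larger than $m+d/2$. The reproducing kernel Hilbert space norm is $\|u\|=\|u\|_{H^s(\R^d)}$. Another fixed lengthscale would change only constants.

Distances are taken in the maximum norm, and cubes are closed and parallel to the axes. The collocation points form a set $X\subset\overline\Omega$ with mutual distances at least $h$. For interior and boundary data we put
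\[
|(f,g)|_h^2=h^d\sum_{x\in X\cap\Omega}|f(x)|^2+h^{d-1}\sum_i\sum_{x\in X\cap\Gamma_i}|g_i(x)|^2 .
\]
Let $\cR(u)=(F(\cdot,\cJ u)-f,\ \cB u-g)$ be the residual. The GP solution is the maximum a posteriori (MAP) estimator, which minimizes
\begin{equation}\label{eq:map}
\|u\|^2+\eta^{-2}|\cR(u)|_h^2 .
\end{equation}
The value $\eta=0$ means that $\cR(u)=0$ is imposed exactly at the points.

\subsection{The finite dimensional problem}
A linearization of \eqref{eq:map} involves measurements $C_x\cJ u(x)$, $x\in X$. Each matrix $C_x$ has a bounded number of rows, and its columns are denoted $C_{x,\gamma}$. Let $\Sigma_x\succeq0$ be the nugget at $x$. Let $C$ and $\Sigma$ be the corresponding block diagonal matrices, and let $\bK$ be the covariance matrix of all the jets $\cJ u(x)$, $x\in X$. Then
\[
\Theta=C\bK C^T+\Sigma .
\]
The posterior mean for data $y$ has jets $\bK C^T\Theta^{-1}y$, and $y^T\Theta^{-1}y$ is the minimal value of the quadratic objective. We assume throughout that $\Theta$ is invertible and that its size satisfies $N\asymp h^{-d}$.

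The variance that is invisible from neighboring points is described by
\[
\bD=\diag(h^{2s-d-2|\gamma|}),\qquad D=C\bD C^T+\Sigma .
\]
The matrix $D$ is block diagonal, with invertible blocks $D_x$.

We write $a\lesssim b$ when $a/b$ is bounded by a constant, and we use $c$, $c'$ for generic positive constants. Constants may depend on $\Omega,d,p,s,m$ and the constants in our assumptions, but not on $h$ or $\epsilon$. For matrices, $M\approx_\delta M'$ means $e^{-\delta}M'\preceq M\preceq e^\delta M'$. The accuracy $\epsilon$ lies in $(0,1/2)$. \emph{The letter $P$ denotes a quantity bounded by a fixed power of $\log(N/\epsilon)$, which may change from line to line.}

\section{The algorithms}\label{sec:alg}

\subsection{Local features}
The first step replaces the dense matrix $\bK$ by a sparse model with latent variables at all scales.

\begin{lemma}\label{lem:feat}
In $PN$ operations one can compute a matrix $G$ that is block diagonal over $X$, and a matrix $\Psi$ with at most $PN$ nonzero entries, such that
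\[
\bK\approx_\epsilon G+\Psi\Psi^T,\qquad P^{-1}\bD\preceq G\preceq P\bD .
\]
Each column $v$ of $\Psi$ comes with a cube $Q_v$ that meets $X$ and has side $\ell_v\in[h,P]$. Moreover:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $|\Psi_{(x,\gamma),v}|\le P\ell_v^{s-d/2-|\gamma|}$, and this entry vanishes unless $x\in Q_v$;
\item a cube of side $H\ge h$ meets at most $P$ of the cubes $Q_v$ with $\ell_v\ge H$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app:feat}. In particular, $\bK$ and $\Theta$ can be applied to a vector with relative accuracy $\epsilon$ in $PN$ operations. Put
\begin{equation}\label{eq:A}
\tD=CGC^T+\Sigma,\qquad B=\tD^{-1/2}C\Psi,\qquad A=I+B^TB .
\end{equation}
Square roots of the small diagonal blocks may be replaced by Cholesky factors. The Woodbury identity gives
\begin{equation}\label{eq:wood}
\Theta^{-1}\approx_\epsilon\tD^{-1/2}(I+BB^T)^{-1}\tD^{-1/2}=\tD^{-1/2}(I-BA^{-1}B^T)\tD^{-1/2}.
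\end{equation}
So it suffices to factorize the sparse matrix $A$.

\subsection{The sparse factorization}
Let $J=\lfloor\log_2(1/h)\rfloor$. At stage $t=0,\dots,J$, the \emph{cells} are the dyadic subcubes of $[0,1]^d$ of side $R_t=2^{t-J}$. The \emph{signature} of a variable $v$ is the set of cells that meet $Q_v$. A \emph{class} consists of all variables with a given signature.

A variable is \emph{interior} if its signature is one cell. A class whose signature is two cells is called a \emph{face}. The signature at stage $t+1$ consists of the parents of the cells in the signature at stage $t$. Classes therefore only merge, and a change of basis inside a class is compatible with all later stages.

\begin{algorithm}[ht]
\caption{Sparse factorization of $\Theta^{-1}$}\label{alg:fact}
\begin{algorithmic}[1]
\STATE Form $\tD$, $B$ and $A$. Set $S=A$ and $W=I$. All variables are active.
\FOR{$t=0,\dots,J$}
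\STATE \emph{Elimination.} In each cell, eliminate the active interior variables by a block Cholesky step and retire them. Replace $S$ by the Schur complement.
\STATE \emph{Compression.} For each face, let $f$ be its active variables and $g$ the other active variables that share a cell with it. Find an $S_{ff}$-orthonormal basis in which the form $S_{fg}S_{gg}^{-1}S_{gf}$ has off-diagonal part of norm at most $\tau_t^2$.
\STATE Change to these bases in all faces at once. Retire each basis vector whose diagonal entry in that form is at most $2\tau_t^2$, and delete its row and column from $S$.
\STATE Multiply $W$ on the right by the two changes of basis, keeping it in product form.
\ENDFOR
\RETURN $\tD$, $B$, $W$
\end{algorithmic}
\end{algorithm}

The thresholds $\tau_t$ are specified in Appendix \ref{app:fact}. The output satisfies $A^{-1}\approx WW^T$, where $W$ is a product of $O(\log N)$ sparse matrices. It is a generalized Cholesky factor rather than a triangular one.

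\subsection{The multilevel preconditioner}\label{sec:prec}
The second algorithm uses only classical linear algebra. Let $\beta$ be a tensor product cardinal B-spline of coordinate degree larger than $s+1$. For each component of $u$, put
\[
\psi_{j,n}(x)=2^{j(d/2-s)}\beta(2^jx-n),\qquad j\ge0,\ n\in\mathbb Z^d .
\]
Let the columns of $\Psi_j$ be the jets on $X$ of those $\psi_{j,n}$ whose supports meet $[0,1]^d$. For $j\le J$ define
\begin{equation}\label{eq:Mj}
B_j=D^{-1/2}C\Psi_j,\qquad \mu_j=4^{\alpha(J-j)},\qquad M_j=\mu_jI+\sum_{0\le i\le j}B_iB_i^T ,
\end{equation}
with $\alpha$ as in Assumption \ref{ass:meas} below. The sum is empty for $j<0$. Thus $M_j$ is a kernel matrix in which the scales finer than $2^{-j}$ have been replaced by a larger nugget.

Fix a large integer $k$. Put $Z_j=\mu_j^{-1}I$ for $j<0$. For $j\ge0$, let $Z_j$ be the result of $O(2^{\alpha k})$ steps of Chebyshev iteration for $M_j$, preconditioned by $Z_{j-k}$. The preconditioner for $\Theta$ is
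\[
Z=D^{-1/2}Z_JD^{-1/2}.
\]
Each descent multiplies the number of calls by about $2^{\alpha k}$ and divides the number of unknowns by $2^{dk}$. This is the origin of the condition $\alpha<d$.

\section{Theoretical study}\label{sec:theory}

\subsection{Set-up}
The only requirement on the interior measurements is the following.

\begin{assumption}\label{ass:meas}
For some $\alpha\in[s-m,s]$ and all $x\in X\cap\Omega$,
\[
\|D_x^{-1/2}C_x\|\lesssim h^{d/2-\alpha}.
\]
\end{assumption}

The definition of $D$ gives
\begin{equation}\label{eq:auto}
|D_x^{-1/2}C_{x,\gamma}|\le h^{d/2-s+|\gamma|}\qquad(x\in X).
\end{equation}
So Assumption \ref{ass:meas} \emph{always} holds with $\alpha=s$. When the $C_x$ are bounded, it holds with $\alpha=s-m$ in each of two cases:
\begin{itemize}[leftmargin=*]
\item the block $(C_{x,\gamma})_{|\gamma|=m}$ has full row rank, uniformly in $x$;
\item the nugget satisfies $\Sigma_x\succeq c\,h^{2(s-m)-d}I$.
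\end{itemize}
For a scalar equation, the first case says only that the top order coefficients do not all vanish. No sign condition, continuity or well-posedness is needed. The boundary measurements are unrestricted, except in Theorem \ref{thm:prec}, which uses a boundary nugget.

\begin{assumption}\label{ass:bdry}
For $x\in X\cap\partial\Omega$ we have $C_{x,\gamma}=0$ when $|\gamma|>s-\alpha-\frac12$, and $\|D_x^{-1/2}C_x\|\lesssim h^{(d-1)/2-\alpha}$.
\end{assumption}

Let $\omega\in(2,3]$ be any number such that $n\times n$ matrices can be multiplied in $O(n^\omega)$ operations. One may take $\omega=2.372$ by \cite{Alman}, and any $\omega>9/4$ by the recent preprint \cite{OAI}. Our statements for $\alpha<8$ use the latter bound.

\subsection{Theory}
Let $\theta$ be given by \eqref{eq:theta}. For a cube $Q$, let $2Q$ be the concentric cube of twice the side.

\begin{theorem}[Screening]\label{thm:screen}
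Let Assumption \ref{ass:meas} hold, and let $Q$ be a cube of side $\rho\in[h,1]$. For data $y$ that vanish at the points of $2Q$, let $z(y)$ be the jets of the posterior mean on $X\cap Q$. There is a linear map $\tilde z$ of rank at most $P(\rho/h)^\theta$ such that
\[
|z(y)-\tilde z(y)|\le\epsilon\,(y^T\Theta^{-1}y)^{1/2}.
\]
\end{theorem}

Counting the points next to $\partial Q$ would suggest the exponent $d-1$. The theorem gains a power for every equation and every kernel smoothness. Its proof is in Appendix \ref{app:screen}. Applied to the Schur complements in Algorithm \ref{alg:fact}, the same argument gives the next result.

\begin{theorem}[Factorization]\label{thm:fact}
Under Assumption \ref{ass:meas}, Algorithm \ref{alg:fact} returns $\tD$, $B$ and $W$ with
\[
\Theta^{-1}\approx_\epsilon\tD^{-1/2}(I-BWW^TB^T)\tD^{-1/2}
\]
and
\[
\big|\log\det\Theta-\log\det\tD+2\log|\det W|\big|\le\epsilon .
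\]
It is deterministic and takes time $P(N+N^{\omega\theta/d})$, including the evaluation of the determinants. The space, and the cost of applying the approximate inverse, are at most $P(N+N^{2\theta/d})$.
\end{theorem}

The proof is in Appendix \ref{app:fact}. For $d=2$ the space is always near-linear, and the time is near-linear when $\alpha\le2/(\omega-2)$. This threshold is $2$ with classical matrix multiplication, and it approaches $8$ as $\omega\downarrow9/4$. For $d=3$ the space is near-linear when $\alpha\le3$, and the time is near-linear when $\alpha\le3/(2\omega-3)$.

\begin{theorem}[Preconditioner]\label{thm:prec}
Let Assumptions \ref{ass:meas} and \ref{ass:bdry} hold. If $k$ is a large enough constant, then $c\,\Theta^{-1}\preceq Z\preceq c'\Theta^{-1}$. The set-up takes $O(N)$ operations. Applying $Z$ takes $O(N)$ operations if $\alpha<d$, and $O(N^{\alpha/d+\iota})$ operations, for any fixed $\iota>0$, if $\alpha\ge d$.

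In particular, for $\alpha<d$ the system \eqref{eq:system} can be solved to relative accuracy $\epsilon$ in the $\Theta$-norm in $PN$ operations.
\end{theorem}

The proof is in Appendix \ref{app:prec}. The spectral equivalence holds for every kernel whose Hilbert space norm is equivalent to that of $H^s(\R^d)$.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $m=1$ and $\alpha=s-1$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For the equation $\partial_1u=0$ on a grid in the unit cube, with inflow data, there is a cube $Q$ of side $1/4$ with the following property. For small $h$ and $\epsilon\le h^\alpha$, every map $\tilde z$ as in Theorem \ref{thm:screen} has rank at least $c\,h^{-(d-1)\alpha/(\alpha+1)}$.
\item Let $d=2$ and $p=4$, and let $s\ge3$ be an integer. Suppose that $b\ge1$ and that $\log\det\Theta$ can be computed to additive error $\epsilon$ in time $PN^b$ for all inputs satisfying Assumption \ref{ass:meas}. Then triangles in graphs with $n$ vertices can be detected in time $n^{2b(\alpha+1)/\alpha+o(1)}$.
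\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:sharp}. Since $\alpha>d/2$, the first term in \eqref{eq:theta} is the larger one for $d\le4$, so (i) matches Theorem \ref{thm:screen} there.

\begin{remark}
Let $\omega_0$ be the infimum of the admissible $\omega$. A standard conjecture says that triangle detection needs time $n^{\omega_0-o(1)}$; see \cite{AVW}. Under this conjecture, the complexity exponent of the log-determinant in the setting of (ii) is exactly
\[
\max\Big\{1,\ \frac{\omega_0\,\alpha}{2\alpha+2}\Big\}.
\]
Unless $\omega_0=2$, no near-linear factorization that also yields the determinant can then cover all kernels and all equations.
\end{remark}

\section{Second order optimization methods}\label{sec:gn}

\subsection{Gauss--Newton iterations}
In this section $m\ge1$ and $\alpha=s-m$. Let $L_w$ be the derivative of $\cR$ at $w$. One Gauss--Newton step for \eqref{eq:map} is
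\begin{equation}\label{eq:T}
T_\eta(w)=\arg\min_u\ \|u\|^2+\eta^{-2}|\cR(w)+L_w(u-w)|_h^2 .
\end{equation}
It requires one system \eqref{eq:system}, with nugget $\eta^2h^{-d}$ in the interior and $\eta^2h^{1-d}$ on the boundary. The map $T_0$ is the iteration of \cite{CHOS,COS}.

We start with a large nugget and decrease it. Given $\delta_0$ and $\kappa$, put
\[
\delta_{k+1}=\max\{\delta_k^{1+\kappa/2},h^\alpha\}.
\]
Let $k_0=O(\log\log N)$ be the first index with $\delta_{k_0}=h^\alpha$. For $\eta\in\{0,h^\alpha\}$ we iterate
\begin{equation}\label{eq:iter}
u^{k+1}=T_{\delta_{k+1}}(u^k)\quad(k<k_0),\qquad u^{k+1}=T_\eta(u^k)\quad(k\ge k_0).
\end{equation}

\subsection{Convergence and complexity}
\begin{assumption}\label{ass:pde}
The following conditions hold.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $F$ is smooth. The $\cB_i$ have smooth coefficients and order at most $m-1$. Each $\Gamma_i$ is the image of a closed Lipschitz domain of $\R^{d-1}$ under a smooth embedding, or is a smooth closed hypersurface. The fill distances of $X\cap\Omega$ in $\Omega$ and of $X\cap\Gamma_i$ in $\Gamma_i$ are $O(h)$.
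\item Problem \eqref{eq:pde} has a solution $\us\in H^s(\R^d)$. For some $t\in[0,m]$,
\begin{equation}\label{eq:stab}
\|v\|_{H^t(\Omega)}\lesssim\|L_{\us}v\|_{L^2(\Omega)\times\prod_iL^2(\Gamma_i)}\qquad(v\in H^s).
\end{equation}
\item We have $s+t>q+d/2$. Here $q$ is the largest value of $|\gamma|+|\gamma'|$ for which the second derivative of $F$ in the jet variables $\gamma,\gamma'$ is not identically zero. There is no condition if $F$ is affine.
\item If $\eta=0$, the top order coefficient matrix of the linearized equation at $\us$ has full row rank on $\overline\Omega$. Also, the boundary measurements at each point are linearly independent.
\end{enumerate}
\end{assumption}

Condition (iii) is automatic when $q\le m+t$. This covers semilinear equations with $q\le m$ and first order quasilinear systems. For a fully nonlinear equation, it says that $\alpha-d/2$ exceeds the loss of derivatives $m-t$.

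\begin{theorem}\label{thm:gn}
Let Assumption \ref{ass:pde} hold, and let $R_0>0$. There are $\kappa,\delta_0,h_0>0$ such that the following holds for $h\le h_0$ and every starting function with
\[
\|u^0\|\le R_0,\qquad\|u^0-\us\|_{H^t(\Omega)}\le\delta_0 .
\]
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For $k\ge k_0$, the iterates \eqref{eq:iter} satisfy $\|u^k\|\lesssim1$ and $\|u^k-\us\|_{H^t(\Omega)}\lesssim h^\alpha$.
\item They converge to a function $u^\dagger$ that is independent of $u^0$, and
\[
\|u^k-u^\dagger\|\lesssim(c'h^{\alpha\kappa})^{k-k_0}\qquad(k\ge k_0).
\]
If $\us$ is the only solution of \eqref{eq:pde} in $H^s(\Omega)$, then $u^\dagger$ is the unique global minimizer of \eqref{eq:map}.
\item The jets on $X$ of a function within $\epsilon$ of $u^\dagger$ in $H^s$ can be computed in $PN$ operations if $\alpha<d$ and $\eta=h^\alpha$. For every $\alpha$ and either value of $\eta$, they can be computed in $P(N+N^{\omega\theta/d})$ operations.
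\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:gn}. Its main point is that \eqref{eq:stab} controls a low norm of the error while the prior controls a high one. Interpolating between them makes the quadratic remainder smaller than the nugget.

The order $h^\alpha$ is the order to which a right-hand side in $H^\alpha$ is determined by its values at $N$ points. Part (ii) shows that, after the first phase, a bounded number of steps gives any prescribed algebraic accuracy. This is the behavior reported in \cite{CHOS,COS}.

\section{Examples}\label{sec:ex}
In each example we assume that $\us\in H^s$. The estimate \eqref{eq:stab} is classical in each case, and condition (iv) holds once repeated boundary measurements are removed.

\subsection{Nonlinear elliptic PDEs}
Consider $-\Delta u+\tau(u)=f$ with smooth nondecreasing $\tau$ and Dirichlet data, on a convex polytope or a smooth domain. Duality with the $H^2$ estimate for the adjoint gives \eqref{eq:stab} with $t=0$. We have $q=0$, and the solution is unique.

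In the plane $\alpha=\nu-1$. So the MAP estimator with exact constraints is computed in near-linear time for $2<\nu<9$. This includes the kernels $\nu=5/2,7/2,9/2$ used for this equation in \cite{COS}. The case $\nu=5/2$ needs only classical matrix multiplication. In three dimensions, with $\eta=h^\alpha$, the range is $2<\nu<7/2$.

\subsection{Parabolic and hyperbolic equations}
For the viscous Burgers equation on a space-time rectangle, duality with the backward problem gives $t=0$, and $q=1$.

Next consider a symmetrizable quasilinear hyperbolic system, such as the compressible Euler equations away from vacuum and before shocks form. Let $\Omega$ be a truncated pyramid in space-time with spacelike lateral faces, and prescribe data on its base. The energy estimate gives $t=0$, and $m=q=1$. The solver is near-linear for $1+d/2<s<1+d$, and for $2<s<9$ when $d=2$. It uses scattered space-time points and no time stepping.

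For a quasilinear wave equation, with $u$ and $\nabla u$ prescribed on the base, we have $m=2$, $t=1$ and $q\le3$. Condition (iii) is again automatic.

\subsection{The Monge--Amp\`ere equation}
Let $\us$ be uniformly convex on a smooth planar domain. The linearization is $\nabla\cdot(\operatorname{cof}(D^2\us)\nabla v)$. Duality gives $t=0$, and $q=4$. So the solver converges locally, in near-linear time, for $4<\nu<9$. For the kernel $\nu=5/2$ used in \cite{COS}, Theorem \ref{thm:fact} covers the linear systems, but Theorem \ref{thm:gn} does not cover the outer iteration.

\section{Conclusions}\label{sec:concl}
The GP method solves linearly stable nonlinear PDEs of any type in near-linear time, within explicit ranges of kernel smoothness. The prior limits how far any equation can transmit fine scale information. This gives a sharp form of screening, a sparse factorization and a multilevel preconditioner. The prior also compensates for the loss of derivatives in the Gauss--Newton iteration.

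Several questions remain. The optimal smoothness threshold for a single solve is open, as is the $O(N)$ preconditioner with exact boundary constraints. It would also be useful to analyze the algorithms in floating point arithmetic and to treat solutions with shocks, which lie outside the space $H^s$.

\begin{thebibliography}{99}
\bibitem{AVW} A.~Abboud and V.~Vassilevska Williams. Popular conjectures imply strong lower bounds for dynamic problems. In \emph{FOCS}, 2014.
\bibitem{Alman} J.~Alman, R.~Duan, V.~Vassilevska Williams, Y.~Xu, Z.~Xu, and R.~Zhou. More asymmetry yields faster matrix multiplication. In \emph{SODA}, 2025.
\bibitem{ALT} R.~Arcang\'eli, M.~C. L\'opez de Silanes, and J.~J. Torrens. An extension of a bound for functions in Sobolev spaces, with applications to $(m,s)$-spline interpolation and smoothing. \emph{Numer. Math.}, 107, 2007.
\bibitem{ABKM} S.~Avesani, M.~Babay, A.~Kunoth, and M.~Multerer. Compressed multiscale kernel collocation and physics-informed kernel learning for elliptic BVPs. arXiv:2611.02832, 2026.
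\bibitem{AV} O.~Axelsson and P.~S. Vassilevski. Algebraic multilevel preconditioning methods I. \emph{Numer. Math.}, 56, 1989.
\bibitem{BEH} M.~Bacchetta, T.~Ehring, and B.~Haasdonk. On symmetric kernel collocation for nonlinear PDEs. arXiv:2607.06276, 2026.
\bibitem{Bak} A.~B. Bakushinskii. The problem of the convergence of the iteratively regularized Gauss--Newton method. \emph{Comput. Math. Math. Phys.}, 32, 1992.
\bibitem{Batlle} P.~Batlle, Y.~Chen, B.~Hosseini, H.~Owhadi, and A.~M. Stuart. Error analysis of kernel/GP methods for nonlinear and parametric PDEs. \emph{J. Comput. Phys.}, 520, 2025.
\bibitem{BH} M.~Bebendorf and W.~Hackbusch. Existence of $\mathcal H$-matrix approximants to the inverse FE-matrix of elliptic operators with $L^\infty$-coefficients. \emph{Numer. Math.}, 95, 2003.
\bibitem{BM} G.~Beylkin and L.~Monz\'on. On approximation of functions by exponential sums. \emph{Appl. Comput. Harmon. Anal.}, 19, 2005.
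\bibitem{BPX} J.~H. Bramble, J.~E. Pasciak, and J.~Xu. Parallel multilevel preconditioners. \emph{Math. Comp.}, 55, 1990.
\bibitem{spaND} L.~Cambier, C.~Chen, E.~G. Boman, S.~Rajamanickam, R.~S. Tuminaro, and E.~Darve. An algebraic sparsified nested dissection algorithm using low-rank approximations. arXiv:1901.02971, 2019.
\bibitem{CHOS} Y.~Chen, B.~Hosseini, H.~Owhadi, and A.~M. Stuart. Solving and learning nonlinear PDEs with Gaussian processes. \emph{J. Comput. Phys.}, 447, 2021.
\bibitem{COS} Y.~Chen, H.~Owhadi, and F.~Sch\"afer. Sparse Cholesky factorization for solving nonlinear PDEs via Gaussian processes. arXiv:2304.01294, 2023.
\bibitem{DMS} W.~Dahmen, H.~Monsuur, and R.~Stevenson. Least squares solvers for ill-posed PDEs that are conditionally stable. arXiv:2207.07542, 2022.
\bibitem{DS} M.~Derezi\'nski and A.~Sidford. Approaching optimality for solving dense linear systems with low-rank structure. arXiv:2507.11724, 2025.
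\bibitem{DP} R.~A. DeVore and V.~A. Popov. Interpolation of Besov spaces. \emph{Trans. Amer. Math. Soc.}, 305, 1988.
\bibitem{EZ} B.~Engquist and H.~Zhao. Approximate separability of the Green's function of the Helmholtz equation in the high frequency limit. \emph{Comm. Pure Appl. Math.}, 71, 2018.
\bibitem{FGJ} G.~E. Fasshauer, E.~C. Gartland, and J.~W. Jerome. Algorithms defined by Nash iteration: some implementations via multilevel collocation and smoothing. \emph{J. Comput. Appl. Math.}, 119, 2000.
\bibitem{GD} S.~Garg and M.~Derezi\'nski. Faster low-rank approximation and kernel ridge regression via the block-Nystr\"om method. arXiv:2506.17556, 2025.
\bibitem{HY} K.~L. Ho and L.~Ying. Hierarchical interpolative factorization for elliptic operators: differential equations. \emph{Comm. Pure Appl. Math.}, 69, 2016.
\bibitem{Horn} A.~Horn. On the singular values of a product of completely continuous operators. \emph{Proc. Natl. Acad. Sci. USA}, 36, 1950.
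\bibitem{Musco} C.~Musco, P.~Netrapalli, A.~Sidford, S.~Ubaru, and D.~P. Woodruff. Spectrum approximation beyond fast matrix multiplication: algorithms and hardness. In \emph{ITCS}, 2018.
\bibitem{Nychka} D.~Nychka, S.~Bandyopadhyay, D.~Hammerling, F.~Lindgren, and S.~Sain. A multiresolution Gaussian process model for the analysis of large spatial datasets. \emph{J. Comput. Graph. Statist.}, 24, 2015.
\bibitem{OAI} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, 2026.
\bibitem{Oswald} P.~Oswald. \emph{Multilevel Finite Element Approximation}. Teubner, 1994.
\bibitem{SKO} F.~Sch\"afer, M.~Katzfuss, and H.~Owhadi. Sparse Cholesky factorization by Kullback--Leibler minimization. \emph{SIAM J. Sci. Comput.}, 43, 2021.
\bibitem{SSO} F.~Sch\"afer, T.~J. Sullivan, and H.~Owhadi. Compression, inversion, and approximate PCA of dense kernel matrices at near-linear computational complexity. \emph{Multiscale Model. Simul.}, 19, 2021.
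\bibitem{Sob} A.~Sobczyk. Deterministic complexity analysis of Hermitian eigenproblems. arXiv:2410.21550, 2024.
\bibitem{ST} D.~A. Spielman and S.-H. Teng. Nearly linear time algorithms for preconditioning and solving symmetric, diagonally dominant linear systems. \emph{SIAM J. Matrix Anal. Appl.}, 35, 2014.
\end{thebibliography}

\appendix

\section{Preliminary estimates and local features}\label{app:feat}

\subsection{Sampling and interpolation}
Let $U\subset\R^d$ be a bounded Lipschitz domain, let $\sigma>d/2$, and let $Y\subset\overline U$ be $h$-separated. Then
\begin{align}
h^{d/2}|f|_{\ell^2(Y)}&\lesssim\|f\|_{L^2(U)}+h^\sigma\|f\|_{H^\sigma(U)},\label{eq:up}\\
\|f\|_{L^2(U)}&\lesssim h^{d/2}|f|_{\ell^2(Y)}+h^\sigma\|f\|_{H^\sigma(U)}.\label{eq:samp}
\end{align}
The first bound follows from Sobolev embedding, scaling and Stein's extension operator. The second is the sampling inequality \cite{ALT}. It requires that $h$ be small and that $Y$ have fill distance $O(h)$. It also holds on $\Gamma_i$, with $d-1$ in place of $d$. For integer $\sigma$, scaling shows that it holds uniformly on cubes of side $\ell\gg h$, with the $H^\sigma$ seminorm on the right.

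Let $z=(z_{x,\gamma})$ be any jets on $X$. At each $x$, multiply the Taylor polynomial with jet $z_x$ by a smooth cutoff of radius $h/2$, and let $v$ be the sum. The supports are disjoint, so $\|v\|_{H^j}^2\lesssim h^{-2j}\sum h^{d+2|\gamma|}z_{x,\gamma}^2$ for integers $j\ge0$. Interpolation gives
\begin{equation}\label{eq:bump}
\cJ v|_X=z,\qquad\|v\|^2\lesssim z^T\bD^{-1}z .
\end{equation}
The least squared norm of a function with jets $z$ is $z^T\bK^{-1}z$. Hence
\begin{equation}\label{eq:floor}
\bK\succeq c\,\bD\succeq c\,h^{2s}I .
\end{equation}

\subsection{Proof of Lemma \ref{lem:feat}}
We treat each component separately. Let $L$ be a large constant multiple of $\log(N/\epsilon)$. Call an error \emph{negligible} if it is at most $(NL)^{c'}e^{-cL}$, with $c,c'$ independent of that multiple. By \eqref{eq:floor}, it suffices to approximate the entries of $\bK$ with negligible error.

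Put $g_t(x)=(4\pi t)^{-d/2}e^{-|x|_2^2/4t}$, $t_j=e^{j/L}$ and $w_j=t_j^se^{-t_j}/(L\Gamma(s))$. With $\lambda=1+|\xi|^2$, Poisson summation gives
\[
\sum_{j\in\mathbb Z}w_je^{-t_j|\xi|^2}=\lambda^{-s}\sum_{n\in\mathbb Z}\frac{\Gamma(s+2\pi inL)}{\Gamma(s)}\lambda^{-2\pi inL}=\lambda^{-s}\big(1+O(e^{-L})\big),
\]
uniformly in $\xi$. Since $2s-2m>d$, the kernel equals $\sum_jw_jg_{t_j}$ up to a negligible error in $C^{2m}$. The $j$th term has $C^{2m}$ norm $O(t_j^{s-d/2-m})$ for $t_j\le1$, and $O(t_j^se^{-t_j})$ otherwise. So we may keep only the $O(L^2)$ terms with $e^{-L}\le t_j\le L$.

For $t_j\le h^2/L$, the entries between distinct points are negligible. Let $G$ be the sum of the diagonal blocks of these terms. A diagonal block of the jet matrix of $g_t$ is comparable to $\diag(t^{-d/2-|\gamma|})$, by scaling. Summing over $j$ shows that $G$ is comparable to $\diag((h^2/L)^{s-d/2-|\gamma|})$, which is within a factor $P$ of $\bD$.

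For $t=t_j>h^2/L$, put $b=\sqrt{t/L}$. We have
\[
g_{t/2}(x-z)\,g_{t/2}(y-z)=g_t(x-y)\,g_{t/4}\big(z-\tfrac{x+y}2\big).
\]
Poisson summation in $z$ then gives
\[
b^d\sum_{z\in b\mathbb Z^d}g_{t/2}(x-z)g_{t/2}(y-z)=g_t(x-y)\sum_{n\in\mathbb Z^d}e^{-\pi^2L|n|_2^2}e^{\pi in\cdot(x+y)/b}.
\]
The terms $n\ne0$ are negligible, together with their derivatives up to order $2m$.

For $v=(j,z)$, let $Q_v$ be the cube with center $z$ and side $\ell_v=Lb=\sqrt{tL}\in[h,L]$. Let the column $v$ of $\Psi$ hold the jets of $(w_jb^d)^{1/2}g_{t/2}(\cdot-z)$ at the points of $X\cap Q_v$, and zeros elsewhere. Discard the cubes that miss $X$. The omitted Gaussian tails are negligible.

The entries are $O(t^{(s-d/2-|\gamma|)/2})$, which gives (a). A cube of side at most $\ell_v$ meets $O(L^d)$ cubes with the same $j$, which gives (b). Each row of $\Psi$ thus has at most $P$ nonzero entries, and they can be listed directly. \qed

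\subsection{The weight of one scale}
Let $x\in X\cap\Omega$ and $H\ge h$. We claim that
\begin{equation}\label{eq:entry}
|D_x^{-1/2}C_{x,\gamma}|\,H^{s-d/2-|\gamma|}\lesssim(1+H)^s(H/h)^{\alpha-d/2}.
\end{equation}
For $s-|\gamma|\ge\alpha$ this follows from Assumption \ref{ass:meas}. Otherwise it follows from \eqref{eq:auto}.

Consider the columns of $B$ with $\ell_v\in[H,2H)$ and $Q_v\cap\partial\Omega=\emptyset$. Each has $O((H/h)^d)$ nonzero entries, and each row has at most $P$. Since $\tD\succeq P^{-1}D$, the Schur test and \eqref{eq:entry} bound the norm of this submatrix by $P(H/h)^\alpha$. Summing over dyadic scales, we find $P_0\in[1,P]$ such that, for all $H\ge h$,
\begin{equation}\label{eq:weight}
|Bu|\le P_0(H/h)^\alpha|u|\quad\text{if $u$ is supported on }\{v:\ell_v\le H,\ Q_v\cap\partial\Omega=\emptyset\}.
\end{equation}
Using only \eqref{eq:auto}, the same argument gives $\|B\|\le Ph^{-s}$. Hence $I\preceq A\preceq Ph^{-2s}I$.

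\section{Screening and factorization}

\subsection{Proof of Theorem \ref{thm:screen}}\label{app:screen}
The following lemma is the central estimate.

\begin{lemma}\label{lem:rank}
Let $Q$ be a cube of side $\rho\in[h,1]$, and let $1\le\log(1/\tau)\le P$. Let $\cH$ be a linear space of latent vectors $u$ such that
\begin{equation}\label{eq:harm}
u_v\,(Au)_v=0\qquad\text{whenever }Q_v\subset2Q .
\end{equation}
Then $\cH$ has a subspace of codimension at most $P(\rho/h)^\theta$ on which
\[
\sum_{v:\,Q_v\cap Q\ne\emptyset}u_v^2\le\tau^2u^TAu .
\]
\end{lemma}

\begin{proof}
Put $\Lambda=\log(1/\tau)$. Define $H$ and $\lambda$ by
\[
\lambda=P_0(H/h)^\alpha,\qquad\rho/H=16\lambda\Lambda .
\]
If $H<h$, then $\rho/h\le P$. In that case at most $P$ variables meet $Q$, and we set them to zero. So assume $H\ge h$. Then $\lambda\ge1$ and
\begin{equation}\label{eq:H}
\rho/H\le P(\rho/h)^{\alpha/(\alpha+1)} .
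\end{equation}
Let $U_r=\{x:\dist(x,Q)\le r\}$, and define the quadratic forms
\[
E_r(u)=\sum_{x\in X\cap U_r}|(Bu)_x|^2+\sum_{Q_v\subset U_r}u_v^2 .
\]
They increase with $r$ and are bounded by $u^TAu$. Say that $v$ is \emph{cut} at $r$ if $Q_v$ meets $U_r$ but is not contained in it. Say that $v$ is \emph{bad} at $r$ if it is cut and either $\ell_v>H$ or $Q_v$ meets $\partial\Omega$.

\emph{Step 1: one layer.} Let $r+H\le\rho/2$, and let $u\in\cH$ vanish on the variables that are bad at $r$. Let $u'$ be the restriction of $u$ to the variables meeting $U_r$, and $u''$ its restriction to the cut variables. All cubes in the support of $u'$ lie in $U_{r+H}\subset2Q$. So \eqref{eq:harm} gives $u'^TAu=0$.

We have $Bu'=Bu$ on $U_r$. Outside $U_r$ we have $Bu'=Bu''$, which vanishes outside $U_{r+H}$. With $Y=X\cap(U_{r+H}\setminus U_r)$, this yields
\[
E_r(u)\le|u'|^2+\sum_{x\in X\cap U_r}|(Bu)_x|^2=-\sum_{x\in Y}(Bu'')_x\cdot(Bu)_x .
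\]
By \eqref{eq:weight}, the right side is at most $\frac\lambda2\big(|u''|^2+\sum_{x\in Y}|(Bu)_x|^2\big)$. Both terms in the parentheses are counted in $E_{r+H}-E_r$. Hence
\begin{equation}\label{eq:layer}
E_{r+H}(u)\ge(1+2/\lambda)E_r(u).
\end{equation}

\emph{Step 2: counting bad variables.} Put $n=\lceil4\lambda\Lambda\rceil$ and $r_i=r_0+iH$, where $r_0\in[H,2H)$ is to be chosen. Then $r_n\le\rho/2$. Let $b_i$ be the number of variables that are bad at $r_i$.

A cut variable meets $\partial U_{r_i}$. By Lemma \ref{lem:feat}(b), at most $P(\rho/H)^{d-1}$ of them have $\ell_v>H$.

Now consider variables that meet $\partial\Omega$ and $2Q$ and have $\ell_v\in[H',2H')$, with $h\le H'\le H$. Since $\partial\Omega$ is Lipschitz, there are at most $P(\rho/H')^{d-1}$ of them. Each is cut only for $r$ in an interval of length at most $\ell_v$. Averaged over $r_0$, their contribution to $\sum_ib_i$ is therefore at most
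\[
P(\rho/H')^{d-1}H'/H\le Pn(\rho/h)^{d-2}.
\]
Sum over dyadic $H'$ and use \eqref{eq:H}. For some $r_0$ we obtain
\[
\bar b:=\frac1n\sum_{i<n}b_i\le P(\rho/h)^\theta .
\]

\emph{Step 3: determinants.} Diagonalize $E_{r_0}$ relative to $A$ on $\cH$. Let $V$ be the span of the eigenvectors with eigenvalue larger than $\tau^2$, and let $k=\dim V$. On $V$ we have $\tau^2A\preceq E_{r_i}\preceq A$ for all $i\le n$.

By \eqref{eq:layer} and the minimax principle, at least $k-b_i$ eigenvalues of $E_{r_{i+1}}$ relative to $E_{r_i}$ on $V$ are at least $1+2/\lambda$. The others are at least $1$. Taking determinants on $V$, we get
\[
n(k-\bar b)\log(1+2/\lambda)\le\log\frac{\det E_{r_n}}{\det E_{r_0}}\le2k\Lambda .
\]
Since $\log(1+2/\lambda)\ge1/\lambda$ and $n\ge4\lambda\Lambda$, this forces $k\le2\bar b$.

On the $A$-orthogonal complement of $V$ in $\cH$ we have $E_{r_0}(u)\le\tau^2u^TAu$. A variable that meets $Q$ either lies in $U_{r_0}$, or has $\ell_v>H$ and is cut at $r_0$. There are at most $P(\rho/H)^{d-1}$ of the second kind, and we set them to zero.
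\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:screen}]
Apply Lemma \ref{lem:feat} with accuracy $\epsilon'$. Replacing $\bK$ by $G+\Psi\Psi^T$ changes the jets of the posterior mean by $O(\epsilon'\|\bK\|^{1/2})(y^T\Theta^{-1}y)^{1/2}$, and $\|\bK\|\lesssim N$. The new jets are
\[
\Psi u+GC^T\tD^{-1/2}(\tilde y-Bu),\qquad\text{where }\ \tilde y=\tD^{-1/2}y,\quad u=A^{-1}B^T\tilde y .
\]
Since $y$ vanishes on $2Q$, the vectors $u$ form a space satisfying \eqref{eq:harm}. Also $u^TAu\le|\tilde y|^2\lesssim\|A\|\,y^T\Theta^{-1}y$.

The jets on $Q$ depend only on the $u_v$ with $Q_v\cap Q\neq\emptyset$, through a matrix of norm at most $PN^{c'}$. Define $\tilde z$ by removing from $u$ its $A$-orthogonal projection onto the subspace of Lemma \ref{lem:rank}. It remains to take $\epsilon'$ and $\tau$ equal to large powers of $\epsilon/N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fact}}\label{app:fact}
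Fix a stage, and write $R=R_t$. Let $\hat S$ be the exact Schur complement of $A$ onto the non-interior variables. Then $I\preceq\hat S\preceq\|A\|I$.

\begin{lemma}\label{lem:face}
Let $f$ be a face, and let $1\le\log(1/\tau)\le P$. The off-diagonal block $\hat S_{f^cf}$ has at most $P(R/h)^\theta$ singular values larger than $\tau$.
\end{lemma}

\begin{proof}
Let $U$ be the union of the two cells of $f$. Let $\Pi$ be their common facet and $\partial\Pi$ its relative boundary. In the maximum norm,
\begin{equation}\label{eq:geom}
\dist(x,\partial\Pi)=\max\{\dist(x,\Pi),\dist(x,\partial U)\}\qquad(x\in U).
\end{equation}

Extend a vector $z$ on $f$ to a latent vector $u$, by requiring $u_v=0$ for the other non-interior variables and $(Au)_v=0$ for the interior ones. Then $(\hat Sz)_v=(Au)_v$ for non-interior $v$, and $u^TAu\le\|A\||z|^2$. Interior variables of different cells are not coupled, so $Bu$ vanishes outside $U$. The cubes of the variables in $f$ all meet $\Pi$. Hence \eqref{eq:harm} holds for every cube $Q$ with $2Q\cap\Pi=\emptyset$.

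Let $Y=\{x\in X\cap U:\dist(x,\partial U)\le\dist(x,\Pi)\}$. On $Y$, the distances to $\Pi$ and to $\partial\Pi$ agree, by \eqref{eq:geom}. So $O((R/h)^{d-2})$ points of $Y$ lie within $4h$ of $\Pi$. We require $(Bu)_x=0$ at those points.

For dyadic $\rho\in[h,R]$, the points of $Y$ at distance in $[4\rho,8\rho)$ from $\Pi$ are covered by $O((R/\rho)^{d-2})$ cubes of side $\rho$ whose doubles miss $\Pi$. Apply Lemma \ref{lem:rank} to each of them, with tolerance $\tau'$. Since $\theta\ge d-2$, the total codimension is at most
\[
P\sum_\rho(R/\rho)^{d-2}(\rho/h)^\theta\le P(R/h)^\theta .
\]
On the resulting subspace, $|Bu|_{\ell^2(Y)}\le PN^{c'}\tau'|z|$.

Let $v\notin f$ be non-interior, and suppose that $Q_v$ contains a point $x\in(X\cap U)\setminus Y$. The cube $Q_v$ meets a third cell, so it meets $\partial U$. By \eqref{eq:geom}, $\dist(x,\partial\Pi)=\dist(x,\partial U)\le\ell_v$. By Lemma \ref{lem:feat}(b), summed over scales, there are at most $P(R/h)^{d-2}$ such variables. We require $(Au)_v=0$ for them.

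For every other non-interior $v\notin f$, we have $(Au)_v=(B^T1_YBu)_v$. Thus $|\hat S_{f^cf}z|\le PN^{c'}\tau'|z|$ on a subspace of codimension at most $P(R/h)^\theta$. Choose $\tau'$ accordingly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fact}]
Let $n\le PN$ be the number of latent variables, and put $\Upsilon=n\|A\|$. For a large constant $c_1$, set
\[
\delta_t=\epsilon\,(c_1^2\Upsilon)^{t-J-2},\qquad\tau_t=c_1\delta_t .
\]
Then $\log(1/\delta_t)\le P$. We prove by induction that, at the start of stage $t$,
\begin{equation}\label{eq:inv}
W^TAW\approx_{\delta_t}S\oplus I ,
\end{equation}
where $I$ acts on the retired variables. Two active variables are coupled in $S$ only if their signatures intersect. This holds for $A$ and is preserved by both steps.

\emph{Structure of $W$.} The elimination step is exact, so \eqref{eq:inv} still holds after it. From now on $W$ and $S$ refer to this moment, at which all interior variables are retired. Let $\Gamma$ be the set of non-interior variables at stage $t$.

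Each elimination factor so far agrees with the identity in the rows of $\Gamma$. Each compression factor is block diagonal with respect to the current classes. Hence $W$ is block triangular: its rows in $\Gamma$ vanish outside $W_{\Gamma\Gamma}$, and $W_{\Gamma\Gamma}$ is block diagonal with respect to the classes.

It follows that the Schur complement of $W^TAW$ onto $\Gamma$ is $W_{\Gamma\Gamma}^T\hat SW_{\Gamma\Gamma}$. Schur complements preserve the order of positive definite matrices. If $V$ denotes the active columns of $W_{\Gamma\Gamma}$, we conclude that
\begin{equation}\label{eq:SV}
S\approx_{\delta_t}V^T\hat SV,\qquad V\text{ block diagonal with respect to the classes.}
\end{equation}
Write $|w|_S^2=w^TSw$. By \eqref{eq:SV}, $|Vw|\lesssim|w|_S\lesssim\|A\|^{1/2}|Vw|$. So the restriction $w'$ of $w$ to any union of classes satisfies
\begin{equation}\label{eq:split}
|w'|_S\lesssim\|A\|^{1/2}|w|_S .
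\end{equation}

\emph{Number of variables kept.} Apply Lemma \ref{lem:face} with $\tau=\delta_t$, and use \eqref{eq:SV}. The active span of a face $f$ has a subspace of codimension at most $P(R_t/h)^\theta$ on which
\[
|u^TSw|\lesssim\delta_t|u|_S|w|_S\qquad\text{for all $w$ supported off $f$.}
\]
So at most $P(R_t/h)^\theta$ eigenvalues of $S_{fg}S_{gg}^{-1}S_{gf}$ relative to $S_{ff}$ exceed $\tau_t^2$. By Weyl's inequality, at most that many basis vectors are kept.

A variable that meets a given cell and at least two others either has $\ell_v\ge R_t$ or meets the $(d-2)$-skeleton of that cell. There are at most $P(R_t/h)^{d-2}$ of these. After compression, each cell is therefore met by at most $P(R_t/h)^\theta$ active variables. At stage $0$ it is met by at most $P$.

\emph{Error.} A vector $u_i$ retired in the compression step has $|u_i|_S=1$. It is $S$-orthogonal to the other basis vectors of its face, and $|u_i^TSw|\le2\tau_t|w|_S$ for $w$ supported on $g$. It is not coupled to any further variable.

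By \eqref{eq:split}, $|u_i^TSw|\lesssim\tau_t\|A\|^{1/2}|w|_S$ whenever $w$ is another retired vector or lies in the span of the kept variables. At most $n$ vectors are retired. So deleting their couplings changes $S$ by a relative error $O(\Upsilon\tau_t)$. For large $c_1$ this gives \eqref{eq:inv} with $\delta_{t+1}$.

At stage $J$ every variable is interior. Hence $W^TAW\approx_{\delta_{J+1}}I$ at the end, with $\delta_{J+1}=\epsilon/(c_1^2\Upsilon)$. Since $BA^{-1}B^T\preceq I$, replacing $A^{-1}$ by $WW^T$ in \eqref{eq:wood} causes an error $O(\delta_{J+1})$. This is a relative error $O(\epsilon/n)$, because $(I+BB^T)^{-1}\succeq\|A\|^{-1}I$. Finally, $\det(I+BB^T)=\det A$. Running the algorithm with $\epsilon/(c'N)$ in place of $\epsilon$ gives both accuracy claims.

\emph{Cost.} Stage $t$ works on $O(R_t^{-d})$ dense matrices of size $n_t\le P(R_t/h)^\theta$. Products, Cholesky factors and inverses cost $O(n_t^\omega)$.

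For the diagonalization we use the following result of \cite{Sob}. Given a symmetric $n\times n$ matrix $M$ with $\|M\|\le1$, one can deterministically compute a diagonal matrix $\Delta$ and a matrix within $\tau$ of an orthogonal matrix $O$ with $\|M-O\Delta O^T\|\le\tau$, in $O(n^\omega\log n+n^2\operatorname{polylog}(n/\tau))$ operations. One further Cholesky factorization makes the computed basis exactly orthonormal.

The time is thus $P\sum_tR_t^{-d}(R_t/h)^{\omega\theta}\le P(N+N^{\omega\theta/d})$. The space is given by the same sum with $2$ in place of $\omega$. Up to signs, $\det W$ is a product of diagonal entries of the local triangular factors.
\end{proof}

\section{Proof of Theorem \ref{thm:prec}}\label{app:prec}

\emph{Reduction to $M_J$.} The B-splines of Section \ref{sec:prec} satisfy the norm equivalence \cite{DP,Oswald}
\[
\|u\|^2\asymp\min\Big\{\sum_{j,n}a_{j,n}^2:\ u=\sum_{j,n}a_{j,n}\psi_{j,n}\Big\}.
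\]
By duality, $\bK$ is spectrally equivalent to $\sum_{j\ge0}\Psi_j\Psi_j^T$.

For $j>J$, the matrix $\Psi_j$ has $O(1)$ nonzero entries in each row and column. So $\|\bD^{-1/2}\Psi_j\|\lesssim(2^jh)^{-(s-d/2-m)}$, and $\sum_{j>J}\Psi_j\Psi_j^T\preceq c'\bD$. Together with \eqref{eq:floor}, this shows that $\bK$ is equivalent to $\bD+\sum_{j\le J}\Psi_j\Psi_j^T$. Hence $D^{-1/2}\Theta D^{-1/2}$ is equivalent to $M_J$.

\emph{Condition numbers.} Let $0\le j\le J$ and $H=2^{-j}$. By \eqref{eq:entry} and the Schur test, the interior rows of $B_j$ have norm $O((H/h)^\alpha)$.

By Assumption \ref{ass:bdry}, the entries in the boundary rows are $O((H/h)^{\alpha-(d-1)/2})$. Each column has $O((H/h)^{d-1})$ such entries, so these rows obey the same bound. Thus $\|B_j\|^2\lesssim\mu_j$.

The $\mu_j$ decrease geometrically. With $c_2$ independent of $k$, we therefore have
\[
4^{-\alpha k}M_{j-k}\preceq M_j\preceq c_2M_{j-k}.
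\]
Suppose that $\frac12M_{j-k}^{-1}\preceq Z_{j-k}\preceq\frac32M_{j-k}^{-1}$, which is true for $j-k<0$. The spectrum of $Z_{j-k}M_j$ then lies in $[\frac124^{-\alpha k},\frac32c_2]$. Chebyshev polynomials provide $\pi$ of degree $O(2^{\alpha k})$ with $|1-\lambda\pi(\lambda)|\le\frac12$ on this interval. The symmetric matrix
\[
Z_j=\pi(Z_{j-k}M_j)Z_{j-k}
\]
satisfies $\frac12M_j^{-1}\preceq Z_j\preceq\frac32M_j^{-1}$. The spectral claim follows by induction.

\emph{Cost.} We must avoid vectors of length $N$ on the coarse levels. B-splines are refinable, so $B_{j-1}=B_jN_j$ for a sparse matrix $N_j$ with $O(2^{jd})$ entries. The matrices $B_j^TB_j$ have $O(2^{jd})$ nonzero entries, and they can all be formed, from fine to coarse, in $O(N)$ operations.

Say that a matrix has \emph{cost $w$ on level $j$} if it equals $aI+B_jYB_j^T$, where the scalar $a$ is known and $Y$ can be applied in $w$ operations. Passing from level $j-1$ to level $j$ replaces $Y$ by $N_jYN_j^T$ and adds $O(2^{jd})$ to the cost. By recursion, $M_j$ has cost $O(2^{jd})$ on level $j$. Moreover,
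\[
(aI+B_jYB_j^T)(a'I+B_jY'B_j^T)=aa'I+B_j\big[aY'+Y(a'I+B_j^TB_jY')\big]B_j^T .
\]
The bracket is applied with one call to $Y$ and one to $Y'$. So costs add under products, up to $O(2^{jd})$.

By Horner's rule, the cost $w_j$ of $Z_j$ satisfies
\[
w_j\le c_32^{\alpha k}(w_{j-k}+2^{jd}),\qquad w_j=0\ \text{ for }j<0,
\]
with $c_3$ independent of $k$. If $\alpha<d$, choose $k$ with $c_32^{\alpha k}\le2^{dk-1}$. Then $w_J=O(2^{Jd})=O(N)$. If $\alpha\ge d$, a large $k$ gives $w_J=O(N^{\alpha/d+\iota})$. Applying $B_J$, $B_J^T$ and $D^{-1/2}$ costs $O(N)$.

For the last claim, replace $\Theta$ by the approximation of Lemma \ref{lem:feat}, and run $O(\log(1/\epsilon))$ steps of preconditioned conjugate gradients. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{app:sharp}

\subsection{The rank}
Let $\Omega=(0,1)^d$, and let $1/h$ be a multiple of $4$. Measure $\partial_1u$ at the interior points of the grid $h\mathbb Z^d$, and $u$ at the grid points of the facet $x_1=0$. Take $\Sigma=0$ and $Q=[\frac12,\frac34]\times[0,\frac14]^{d-1}$.

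Let $g(x_2,\dots,x_d)$ be a trigonometric polynomial of degree at most $k$, with period $1/4$ in each variable. Write $\|g\|_2$ for its $L^2$ norm on the facet. Take data $0$ in the interior and $g$ on the facet. A smooth cutoff of $g$, equal to $g$ on $\overline\Omega$, fits these data and has norm $O(k^s\|g\|_2)$. The posterior mean $u$ therefore satisfies
\[
(y^T\Theta^{-1}y)^{1/2}=\|u\|\lesssim k^s\|g\|_2 .
\]

Put $e=u-g$. Apply \eqref{eq:samp} to $\partial_1e$ in $\Omega$ and to $e$ on the facet, and integrate in $x_1$. This gives $\|e\|_{L^2(\Omega)}\lesssim h^\alpha k^{\alpha+1}\|g\|_2$. By \eqref{eq:up}, the same bound holds for $h^{d/2}|e|_{\ell^2(X)}$.

Choose $k=\lfloor c\,h^{-\alpha/(\alpha+1)}\rfloor$ with $c$ small. Discrete orthogonality gives $h^{d/2}|g|_{\ell^2(X\cap Q)}\gtrsim\|g\|_2$. Hence
\[
|z(y)|\gtrsim h^{-d/2}\|g\|_2\gtrsim h^{\alpha-d/2}(y^T\Theta^{-1}y)^{1/2}.
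\]
For $\epsilon\le h^\alpha$ and small $h$, the map $\tilde z$ must be injective on these data. They form a space of dimension $(2k+1)^{d-1}$. \qed

\subsection{The log-determinant}
We use transport equations to build insulated wires, and then couple the wires according to the graph. Let $\Omega=(0,1)^2$ and $X=h\mathbb Z^2\cap\Omega$. Put $\ell=h^{\alpha/s}$. Given $n$, choose $h$ so that $\ell\asymp1/(n\log^2n)$. Then
\[
N=n^{2(\alpha+1)/\alpha+o(1)} .
\]
Choose $y_1,\dots,y_n\in h\mathbb Z\cap[\frac14,\frac34]$ with gaps of at least $1/(4n)$. Let $w=c_4\ell$, with $c_4$ a large constant.

\emph{Wires.} For a scalar field, define the $j$th channel to be $[\frac14,\frac34]\times[y_j-w,y_j+w]$. Its \emph{extension} is obtained by lengthening it by $w$ at both ends. Measure $\partial_1u$ at the points in the channels. Measure nothing in the rest of the extensions, and measure $u$ at all other points. Give every measurement $\phi_x$ the nugget $h^{2\alpha-2}$.

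The posterior covariance $\mathcal G$ is the reproducing kernel for
\[
a(u,u)=\|u\|^2+h^{2-2\alpha}\sum_x\phi_x(u)^2 .
\]
Since $s$ is an integer, $\|u\|^2=\sum_{j\le s}\binom sj\int|\nabla^ju|^2$ is local. We claim that, for $x,x'$ on the center lines of the channels,
\begin{equation}\label{eq:wire}
\begin{aligned}
\mathcal G(x,x')&\ge\ell^{2s-1}&&\text{on the same line},\\
|\mathcal G(x,x')|&\le e^{-c\log^2n}&&\text{on different lines}.
\end{aligned}
\end{equation}

For the first bound, take a product cutoff that is supported in the extension, equals $1$ on the center line, and is independent of $x_1$ in the channel. All its measurements vanish, and its squared norm is $O(w^{1-2s})$. Hence $\mathcal G(x,x)\gtrsim w^{2s-1}$.

Now let $a(u,u)\le1$. Applying \eqref{eq:samp} on squares of side $2\ell$ shows that $\partial_1u$ has $L^2$ norm $O(h^\alpha)=O(\ell^s)$ on $[\frac14,\frac34]\times[y_j-\ell,y_j+\ell]$. Let $\chi$ be smooth and supported in $[-1,1]$, with integral $1$ and vanishing moments of orders $1,\dots,s-1$. For $r\le\ell$, put
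\[
u_r(x_1)=\int\chi(z)u(x_1,y_j+rz)\,dz .
\]
In $L^2(\frac14,\frac34)$, we have $\|u_r'\|\lesssim r^{-1/2}\ell^s$. Taylor's formula gives $\|u_r-u_{r/2}\|\lesssim r^{s-1/2}$ in the same norm. So $\sup|u_r-u_{r/2}|^2\lesssim r^{s-1}\ell^s$.

Sum over $r=\ell,\ell/2,\dots$, and add the oscillation of $u_\ell$. This gives $|u(x)-u(x')|\lesssim\ell^{s-1/2}$ on the center line, with a constant independent of $c_4$. Applied to a multiple of $\mathcal G(\cdot,x)$, it yields
\[
\mathcal G(x,x')\ge\mathcal G(x,x)-c'\ell^{s-1/2}\mathcal G(x,x)^{1/2}.
\]
The first bound follows for large $c_4$.

For the second bound, let $u=\mathcal G(\cdot,x)$, and let $U_k$ be the $k\ell$-neighborhood of the extension that contains $x$. For $k\le c\log^2n$, the frame $U_{k+1}\setminus U_k$ lies in $\Omega$ and carries only Dirac measurements. Let $e_k$ be the part of $a(u,u)$ coming from outside $U_k$.

Take a smooth cutoff $\zeta\ge0$ that is $0$ on $U_k$ and $1$ outside $U_{k+1}$, with $|\nabla^j\zeta|\lesssim\ell^{-j}$. Then $a(u,\zeta u)=\zeta(x)u(x)=0$, and the Dirac terms in the frame are nonnegative. With all norms taken on the frame, we get
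\[
e_{k+1}\lesssim\sum_{j\le s}\ell^{2(j-s)}|u|_{H^j}^2\lesssim|u|_{H^s}^2+\ell^{-2s}\|u\|_{L^2}^2\lesssim e_k-e_{k+1}.
\]
Here we used interpolation and \eqref{eq:samp} on squares of side $\ell$, together with $\ell^s=h^\alpha$. So $e_k$ decays geometrically from $e_0\lesssim1$. Sobolev embedding near $x'$ gives $u(x')^2\lesssim\ell^{-2}e_k$ for some $k\asymp\log^2n$. This proves \eqref{eq:wire}.

\emph{Coupling.} Take four independent components. Give $u^1$ and $u^3$ the horizontal wires above, and give $u^2$ and $u^4$ the transposed, vertical wires. Let $\Theta_0$ be the kernel matrix of all these measurements. Let $\mathcal G_a$ be the posterior covariance matrix of $u^a$ at the $n^2$ crossings $(y_i,y_j)$, and put $\mathbf G=\bigoplus_a\mathcal G_a$.

Let $Y_1=Y_2=Y_3$ be the set of crossings $(y_i,y_j)$ for which $ij$ is an edge of the graph. Let $Y_4$ be the set of crossings $(y_j,y_j)$. For signs $\sigma_a=\pm1$ and a small $\varsigma>0$, add the measurements
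\[
\varsigma\,\big(u^a(z)+\sigma_au^{a+1}(z)\big),\qquad z\in Y_a,
\]
with nugget $1$. The index $a$ is taken modulo $4$. Assumption \ref{ass:meas} holds with $\alpha=s-1$, because of the nuggets. By the Schur complement formula,
\[
\log\det\Theta=\log\det\Theta_0+\log\det\Big(I+\varsigma^2\mathbf G\big(\Delta+\textstyle\sum_a\sigma_aE_a\big)\Big).
\]
Here $\Delta$ is diagonal and independent of the signs. The matrix $E_a$ has the diagonal indicator matrix $1_{Y_a}$ in its blocks $(a,a+1)$ and $(a+1,a)$, and zeros elsewhere.

Expand the logarithm, multiply by $\sigma_1\sigma_2\sigma_3\sigma_4$, and average over the $16$ choices of signs. The terms of degree less than four vanish. In degree four, only the eight closed walks around the $4$-cycle remain. Since $\|\mathbf G\|\lesssim n^2$, the average equals
\[
-2\varsigma^8\mathcal T+O(n^{12}\varsigma^{10}),\qquad\mathcal T=\tr\big(\mathcal G_11_{Y_1}\mathcal G_21_{Y_2}\mathcal G_31_{Y_3}\mathcal G_41_{Y_4}\big).
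\]

By \eqref{eq:wire}, a term of $\mathcal T$ is smaller than every power of $1/n$ unless its four crossings have the form
\[
(y_j,y_j),\quad(y_i,y_j),\quad(y_i,y_k),\quad(y_j,y_k).
\]
This means that $ijk$ is a triangle, and the term is then at least $\ell^{8s-4}$. So for large $n$, we have $\mathcal T\ge\frac12\ell^{8s-4}$ if there is a triangle, and $|\mathcal T|\le\frac14\ell^{8s-4}$ if there is none.

Take $\varsigma$ and then $\epsilon$ to be large fixed powers of $h$. Sixteen log-determinants decide between the two cases, in total time $N^{b+o(1)}$. \qed

\section{Proof of Theorem \ref{thm:gn}}\label{app:gn}
For $h^\alpha\le\delta\le1$, put
\[
\tn{v}_\delta=\|v\|+\delta^{-1}\|v\|_{H^t(\Omega)} .
\]
This is a complete norm on $H^s(\R^d)$, and it increases as $\delta$ decreases. We write $\lesssim_R$ when the constant also depends on a radius $R$.

\subsection{Three estimates}
Since $\alpha>d/2$, the coefficients of $L_{\us}$ lie in the algebra $H^\alpha(\Omega)$. The interior and boundary parts of $L_{\us}v$ therefore have $H^\alpha$ norms $O(\|v\|)$. Combining \eqref{eq:stab} with \eqref{eq:samp} gives
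\begin{equation}\label{eq:N1}
\tn{v}_\delta\lesssim\|v\|+\delta^{-1}|L_{\us}v|_h .
\end{equation}

Next, there is $\kappa>0$ such that, for $\|w-\us\|,\|w'-\us\|\le R$,
\begin{equation}\label{eq:N2}
|(L_w-L_{w'})v|_h\lesssim_R\delta^{1+\kappa}\tn{w-w'}_\delta\tn{v}_\delta .
\end{equation}
To prove this, note that $L_w-L_{w'}$ has no boundary part. Its interior part, applied to $v$, is a sum of products $\partial^\gamma(w-w')\,\partial^{\gamma'}v$ with bounded coefficients and $|\gamma|+|\gamma'|\le q$.

Put $\rho=\delta^{1/(s-t)}$. Then $\rho\ge h$, because $s-t\ge\alpha$. If $\tn v_\delta\le1$, interpolation gives $\|v\|_{H^\sigma(\Omega)}\lesssim\rho^{s-\max(\sigma,t)}$ for $0\le\sigma\le s$. By \eqref{eq:up} and Sobolev embedding, for small $\iota>0$,
\[
h^{d/2}|\partial^\gamma v|_{\ell^2(X)}\lesssim\rho^{s-\max(|\gamma|,t)},\qquad\|\partial^{\gamma'}v\|_{L^\infty(\Omega)}\lesssim\rho^{s-\max(|\gamma'|+d/2+\iota,\,t)} .
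\]
The product of these bounds is at most $\delta^{1+\kappa}$, provided that
\[
\max(|\gamma|,t)+\max(|\gamma'|+d/2+\iota,t)<s+t .
\]
If either maximum equals $t$, this follows from $s>m+d/2$. Otherwise it is Assumption \ref{ass:pde}(iii). This proves \eqref{eq:N2}.

The third estimate is needed only when $\eta=0$. Let $\delta=h^\alpha$ and $\tn{w-\us}_\delta\le R$. For small $h$, the function $w$ is close to $\us$ in $C^m(\overline\Omega)$. So the top order coefficients of $L_w$ have full row rank, uniformly. Given interior data $r$, apply \eqref{eq:bump} to jets that have only top order entries and vanish at the boundary points. This gives a function $v_r$ with
\begin{equation}\label{eq:N3}
L_wv_r=(r,0)\ \text{ on }X,\qquad\|v_r\|\lesssim_R\delta^{-1}|(r,0)|_h .
\end{equation}

Below, we first fix $R$ large, then $\delta_0$ small, and then $h_0$ with $h_0^\alpha<\delta_0$. If $\tn{w-\us}_\delta\le R$ and $\delta\le\delta_0$, then \eqref{eq:N2} lets us replace $L_{\us}$ by $L_w$ in \eqref{eq:N1}.

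\subsection{The iterates stay close to the solution}
Put $M=\|\us\|+1$. Let $\tn{w-\us}_\delta\le R$ with $\delta\le\delta_0$, and let $\max\{\delta^{1+\kappa/2},h^\alpha\}\le\delta'\le\delta$. Let $u=T_{\delta'}(w)$. In the case $\delta=\delta'=h^\alpha$, we also allow $u=T_0(w)$. We claim that
\begin{equation}\label{eq:step}
\|u\|\le M,\qquad\tn{u-\us}_{\delta'}\le R/2 .
\end{equation}

Since $\cR(\us)=0$, Taylor's formula and \eqref{eq:N2} show that $r=\cR(w)+L_w(\us-w)$ has no boundary part and satisfies
\[
|r|_h\lesssim_R\delta^{1+\kappa}\le\delta_0^{\kappa/2}\delta' .
\]
Use $\us$ as a competitor in \eqref{eq:T}, or $\us-v_r$ in the case of $T_0$. For small $\delta_0$, the minimal value is at most $M^2$. So $e=u-\us$ satisfies $\|e\|\le2M$ and $|L_we|_h\le(M+1)\delta'$.

Now \eqref{eq:N1} and \eqref{eq:N2} give
\[
\tn e_{\delta'}\le c'M+c_R\,\delta_0^{\kappa/2}\tn e_{\delta'},
\]
where $c'$ is independent of $R$ and $c_R$ is not. This proves \eqref{eq:step} if $R\ge4c'M$ and $\delta_0$ is small. Taking also $R\ge R_0+M$, we have $\tn{u^0-\us}_{\delta_0}\le R$. Part (i) follows by induction.

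\subsection{Contraction}
From now on $\delta=h^\alpha$, and we drop it from the norm. By \eqref{eq:step}, $T_\eta$ maps the ball $\mathbb B=\{w:\tn{w-\us}\le R\}$ into itself.

Let $\langle\cdot,\cdot\rangle_h$ be the inner product of $|\cdot|_h$. The function $u=T_\eta(w)$ and its multiplier $\lambda$ are characterized by
\begin{equation}\label{eq:kkt}
\langle u,v\rangle+\langle\lambda,L_wv\rangle_h=0\ \text{ for all }v,\qquad\cR(w)+L_w(u-w)=\eta^2\lambda\ \text{ on }X .
\end{equation}
The interior part of $\lambda$ has $|\cdot|_h$ norm $\lesssim_R\delta^{-1}$. For $\eta=\delta$, this follows from the bound on the minimal value. For $\eta=0$, test \eqref{eq:kkt} with $v_r$, where $r$ is that interior part.

Let $w,w'\in\mathbb B$ have images $u,u'$ and multipliers $\lambda,\lambda'$. Put $z=u-u'$, $\mu=\lambda-\lambda'$ and $\Delta=\delta^\kappa\tn{w-w'}$. Subtracting the two systems gives
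\[
\langle z,v\rangle+\langle\mu,L_wv\rangle_h=-\langle\lambda',(L_w-L_{w'})v\rangle_h,\qquad L_wz-\eta^2\mu=r,
\]
where
\[
r=\big[\cR(w')-\cR(w)-L_w(w'-w)\big]+(L_{w'}-L_w)(u'-w').
\]
By \eqref{eq:N2}, the right side of the first equation is $\lesssim_R\Delta\tn v$. Also, $r$ has no boundary part and $|r|_h\lesssim_R\delta\Delta$.

If $\eta=\delta$, take $v=z$ and substitute $\mu=\delta^{-2}(L_wz-r)$. This gives
\[
\|z\|^2+\delta^{-2}|L_wz|_h^2\lesssim_R\Delta\big(\tn z+\delta^{-1}|L_wz|_h\big).
\]
By \eqref{eq:N1} for $L_w$, we obtain $\tn z\lesssim_R\Delta$.

If $\eta=0$, then $\tn{v_r}\lesssim_R\Delta$ by \eqref{eq:N3} and \eqref{eq:N1}. Take $v=z-v_r$. Then $L_wv=0$ on $X$, so $\tn v\lesssim\|v\|$ and
\[
\|v\|^2\le|\langle v_r,v\rangle|+|\langle z,v\rangle|\lesssim_R\Delta\|v\| .
\]
Again $\tn z\lesssim_R\Delta$.

Thus $T_\eta$ is a contraction of $\mathbb B$ with factor $O(h^{\alpha\kappa})$. Its fixed point is $u^\dagger$, and the convergence estimate in (ii) follows.

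\subsection{The global minimizer}
Suppose that $\us$ is the only solution in $H^s(\Omega)$. Minimizers of \eqref{eq:map} exist, because jets are weakly continuous on $H^s$. Comparison with $\us$ shows that every minimizer $u$ satisfies $\|u\|\le\|\us\|$ and $|\cR(u)|_h\le\delta\|\us\|$.

By \eqref{eq:samp}, $\cR(u)\to0$ in $L^2$ as $h\to0$. The embedding of $H^s(\Omega)$ in $C^m(\overline\Omega)$ is compact, so uniqueness gives $u\to\us$ in $C^m(\overline\Omega)$, uniformly over the minimizers.

Put $e=u-\us$ and $\delta'=\max\{\delta,\|e\|_{H^t(\Omega)}\}$. Then $\delta'\to0$ and $\tn e_{\delta'}\le2M$. By Taylor's formula and \eqref{eq:N2} with radius $2M$, we have $|L_{\us}e|_h\lesssim\delta+\delta'^{1+\kappa}$. Now \eqref{eq:N1} gives $\delta'\lesssim\delta+\delta'^{1+\kappa}$, and hence $\delta'\lesssim\delta$ for small $h$.

These constants do not depend on $R$. So $u\in\mathbb B$, provided that $R$ was chosen large enough. The first order conditions for \eqref{eq:map} are \eqref{eq:kkt} with $w=u$. For $\eta=0$ they hold because the linearized constraints are linearly independent. Thus $u$ is a fixed point of $T_\eta$, and $u=u^\dagger$.

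\subsection{Complexity}
The system for $T_\eta(w)$ depends on $w$ only through its jets on $X$, and it can be formed in $O(N)$ operations. Its coefficients are bounded, by \eqref{eq:step}. With a nugget parameter of at least $h^\alpha$, it satisfies Assumptions \ref{ass:meas} and \ref{ass:bdry}. With $\eta=0$, it satisfies Assumption \ref{ass:meas}, because the top order coefficients have full row rank. In all cases $y^T\Theta^{-1}y\le M^2$.

Using Theorem \ref{thm:prec} or Theorem \ref{thm:fact}, followed by Lemma \ref{lem:feat}, we compute the jets $\bK C^T\Theta^{-1}y$ to an error $\epsilon'$ equal to any fixed power of $\epsilon/N$. The cost is the one stated in (iii).

By \eqref{eq:bump}, the computed jets are the exact jets of a function whose distance from the true iterate is $O(h^{-s-\alpha}\epsilon')$ in each of the norms $\tn\cdot_{\delta_k}$. The margin $R/2$ in \eqref{eq:step} absorbs this error in both phases. In the second phase, the contraction keeps the accumulated error below twice the error of one step. So $O(\log\log N+\log(1/\epsilon)/\log N)$ steps give accuracy $\epsilon$. \qed

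\end{document}
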